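\documentclass[pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\cal R}}

\begin{document}

\title{Optimal phase shift induced by gravitational waves\\ on trapped Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gravitational wave shifts the phase of the fidelity amplitude of a trapped Bose-Einstein condensate, and it has been proposed that repulsive interactions amplify this shift by orders of magnitude. We determine the exact maximum of the shift over all non-negative scattering lengths. Using the Gross-Pitaevskii equation with no ansatz or expansion in the coupling, we prove that in every harmonic trap that is anisotropic in the plane of polarization the maximum is attained only by the ideal gas. A metastable attractive condensate can gain at most a factor of two. For strong repulsion the phase of $N$ atoms grows as $N^{3/5}\ln N$, with an explicit coefficient.
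\end{abstract}

\maketitle

\section{Introduction}

The observation of gravitational waves (GWs) with kilometer-scale interferometers \cite{ligo} has raised the question of whether small quantum systems can serve the same purpose. Bose-Einstein condensates (BECs) are natural candidates, since a GW can create and amplify their phonons \cite{sabin,robbins}. Sch\"utzhold \cite{schutzhold} noticed that the state of a condensate also acquires a phase proportional to the number $N$ of atoms, and bounded this phase in terms of the kinetic and total energies. Similar bounds on the energy transfer were obtained in Ref. \cite{grafe}. These bounds apply to arbitrary states, but they do not tell whether interactions help. Perodi and Salasnich \cite{perodi} addressed this question for an anisotropic harmonic trap. Using a Gaussian variational wavefunction, they concluded that repulsion increases the phase by about four orders of magnitude. For a recent general assessment of quantum sensors of GWs see Ref. \cite{gaudio}.

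In this paper we solve the optimization problem raised by Ref. \cite{perodi} and reach the opposite conclusion. We prove that, for every positive scattering length and all trap frequencies, the ratio of the phase to its ideal-gas value lies strictly between $0$ and $1$. Both constants are optimal. Standard arguments of the sum-rule type \cite{stringari,zambelli} place the ratio between $0$ and $2$. Our main contribution is the sharp upper bound, which rests on a bound, uniform in the coupling, for the fluctuations of the mean field. We fix the description of the wave in Sec. \ref{sec:gw}, that of the condensate in Sec. \ref{sec:bec}, and their coupling in Sec. \ref{sec:curved}. The results are stated and proved in Sec. \ref{sec:fid}.

\section{Gravitational waves}
\label{sec:gw}

We consider a weak wave with $+$ polarization that travels along $z$. In the transverse-traceless (TT) gauge, with the sign of $h$ chosen as in Ref. \cite{schutzhold},
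\begin{equation}
ds^2=-c^2dt^2+(1-h)\,dx^2+(1+h)\,dy^2+dz^2 \; .
\end{equation}
The wavelength exceeds the size of an atomic cloud by many orders of magnitude, so we take $h=h(t)$ to be uniform over the cloud. We work to first order in $h$.

\section{Bose-Einstein condensates}
\label{sec:bec}

The ground state of $N$ dilute bosons of mass $m$ in a potential $U(\vec r)$ is described by the wavefunction $\phi$, normalized to one, that minimizes
\begin{equation}
\label{energy}
{\cal E}[\phi]=\int d^3r\left\{\frac{\hbar^2}{2m}|\nabla\phi|^2+U|\phi|^2+\frac{\gamma N}{2}|\phi|^4\right\} \; ,
\end{equation}
where $\gamma=4\pi\hbar^2a_s/m$ and $a_s$ is the scattering length. It solves the Gross-Pitaevskii equation (GPE)
\begin{equation}
\label{gpe}
\left[-\frac{\hbar^2}{2m}\nabla^2+U+\gamma N\phi^2\right]\phi=\mu\,\phi \; .
\end{equation}
We shall use two known facts. First, for $\gamma>0$ and convex confining $U$ the minimizer is unique up to a phase, positive and log-concave (Theorem 2.1 and Proposition 2.2 of Ref. \cite{lsy}). In a harmonic trap it is therefore even in each coordinate. Second, if $\rho$ is a log-concave density in three dimensions, then $j^3\int\rho^j\,d^3r$ is a log-concave function of $j>0$ (Theorem 2.9 of Ref. \cite{fmw}).

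For $\gamma<0$ there is no global minimizer. By a metastable condensate we mean a local minimizer of Eq. (\ref{energy}) that is positive and even in each coordinate.

\section{Bose-Einstein condensates in curved spacetime}
\label{sec:curved}

In the presence of the wave the Laplacian becomes $\nabla^2+h(\partial_x^2-\partial_y^2)$. The Hamiltonian of the bosonic field $\hat\psi$ thus acquires the term \cite{schutzhold,perodi}
\begin{equation}
\hat H_{\rm int}=-\frac{\hbar^2}{2m}\,h(t)\int d^3r\;\hat\psi^+(\partial_x^2-\partial_y^2)\hat\psi \; .
\end{equation}
As in Ref. \cite{perodi}, we keep $U$ fixed in TT coordinates. This describes a trap whose shape is set by freely falling bodies. Other traps contribute an additional term that depends on the apparatus \cite{grafe}.

\section{Quantum fidelity and optimal phase shift}
\label{sec:fid}

The fidelity amplitude ${\cal F}(t)$ is the overlap of the many-body states evolved with and without the wave. Evaluating $\hat H_{\rm int}$ on the condensate gives \cite{schutzhold,perodi}
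\begin{equation}
\label{xi}
{\cal F}(t)=1-iN\xi(t)+{\cal O}(h^2) \; ,\qquad
\xi(t)=\frac{T_x-T_y}{\hbar}\int_0^t h(t')\,dt' \; ,
\end{equation}
where $T_i=(\hbar^2/2m)\int(\partial_i\phi)^2d^3r$ is the kinetic energy per atom along the axis $i=x,y,z$.

\subsection{Anisotropic harmonic confinement}

Let
\begin{equation}
U=\frac m2\left(\omega_x^2x^2+\omega_y^2y^2+\omega_z^2z^2\right) \; ,\qquad
V_i=\frac m2\,\omega_i^2\int x_i^2\phi^2\,d^3r \; .
\end{equation}
The phase of the ground state vanishes by symmetry if $\omega_x=\omega_y$, so we assume $\omega_x>\omega_y>0$. The frequency $\omega_z>0$ is arbitrary.

\subsubsection{Non-interacting bosons}

For $a_s=0$ one has $T_i=\hbar\omega_i/4$, and the phase is
\begin{equation}
\label{xi0}
N\xi_0(t)=N\,\frac{\omega_x-\omega_y}{4}\int_0^t h(t')\,dt' \; .
\end{equation}
This replaces Eq. (25) of the arXiv version of Ref. \cite{perodi}, whose right side has the dimension of a velocity. The interacting result given there, Eq. (28), has yet another dimension, so the ratio of the two depends on the choice of units.

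\subsubsection{Interacting bosons}

For any waveform, the effect of the interaction is contained in the number
\begin{equation}
\R=\frac{4(T_x-T_y)}{\hbar(\omega_x-\omega_y)} \; ,\qquad \xi(t)=\R\,\xi_0(t) \; .
\end{equation}
Our main result is that, for all $N$ and all trap frequencies,
\begin{equation}
\label{main}
\boxed{\;0<\R<1\quad\text{for every }a_s>0\;}
\end{equation}
In particular, for $h=h_0\cos(\omega_gt)$,
\begin{equation}
\label{max}
\max_{a_s\ge0}\;\max_t\;|N\xi(t)|=\frac{Nh_0(\omega_x-\omega_y)}{4\omega_g} \; ,
\end{equation}
and the maximum is reached only at $a_s=0$. We also show that
\begin{equation}
\label{attr}
0<\R<2\quad\text{for every metastable condensate with }a_s<0 \; .
\end{equation}
Finally, let $\bar\omega=(\omega_x\omega_y\omega_z)^{1/3}$, $\ell_H=\sqrt{\hbar/(m\bar\omega)}$ and $\mu_{TF}=\frac12\hbar\bar\omega(15Na_s/\ell_H)^{2/5}$. When $Na_s/\ell_H\to\infty$ at fixed frequencies,
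\begin{equation}
\label{tf}
\R=\frac56\,\frac{\hbar(\omega_x+\omega_y)}{\mu_{TF}}
\left[\ln\frac{\mu_{TF}}{\hbar\bar\omega}+{\cal O}\left(\sqrt{\ln\frac{\mu_{TF}}{\hbar\bar\omega}}\right)\right] \; .
\end{equation}
Thus $\R\to0$ for strong repulsion, while $\R\to1$ as $a_s\to0$. Neither constant in Eq. (\ref{main}) can be improved.

In the proofs we set $\hbar=m=1$ and choose the unit of frequency so that
\begin{equation}
\omega_x=1+\epsilon \; ,\qquad\omega_y=1-\epsilon \; ,\qquad 0<\epsilon<1 \; .
\end{equation}
We write $g=\gamma N$ and $\rho=\phi^2$. The mean field is $b=g\rho$, and $b_0=\sup b$. Unmarked integrals are over all space.

\subsection{Local frequencies of the condensate}

We define the three functions
\begin{equation}
w_i(\vec r)=-\frac{\partial_i\phi}{x_i\,\phi} \; .
\end{equation}
They equal $\omega_i$ in the ideal gas, and a Gaussian ansatz would treat them as constants. By standard elliptic estimates $\phi$ and its derivatives decay faster than any power. The derivatives of $\ln\phi$ grow at most polynomially, as follows from the Harnack and Schauder estimates on balls of radius $1/(1+|\vec r|)$. Since $\phi$ is even, the $w_i$ are smooth and polynomially bounded together with their derivatives. This justifies all the integrations by parts below.

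Let $\hat L=-\frac12\nabla^2+U+3b-\mu$. This operator is the second variation of the energy, so it is non-negative on real functions that are odd in some coordinate. The GPE and its derivative give
\begin{equation}
\label{Lx}
\hat L(x_i\phi)=(w_i+2b)\,x_i\phi \; ,\qquad \hat L(w_ix_i\phi)=\omega_i^2\,x_i\phi \; .
\end{equation}
Whenever $\hat L\chi=M\chi$ for some function $M$, an integration by parts yields the usual ground-state representation
\begin{equation}
\label{gsr}
\int f_1\chi\,\hat L(f_2\chi)=\int\chi^2\left(\tfrac12\nabla f_1\cdot\nabla f_2+Mf_1f_2\right) \; .
\end{equation}
We take $\chi=x_i\phi$, $f_2=w_i$ and $f_1=\Phi(w_i)$, with $\Phi$ non-decreasing and Lipschitz, and obtain
\begin{equation}
\label{test}
\int x_i^2\rho\,\Phi(w_i)\left(\omega_i^2-w_i^2-2bw_i\right)=\frac12\int x_i^2\rho\,\Phi'(w_i)|\nabla w_i|^2\ge0 \; .
\end{equation}

For $f=\min(w_i,0)$, Eq. (\ref{gsr}) gives $0\le\int f\chi\hat L(f\chi)=\int f\chi\hat L(w_i\chi)=\omega_i^2\int x_i^2\rho f$. Hence $w_i\ge0$. Next, let $w_*=(\omega_i^2+b_0^2)^{1/2}-b_0$ and $\Phi(w)=\min(w-w_*,0)$. The integrand on the left of Eq. (\ref{test}) is negative where $w_i<w_*$ and zero elsewhere, so $w_i\geq w_*$. For $g>0$ the same argument applies to $\Phi(w)=\max(w-\omega_i,0)$. Since $b_0=0$ for $g<0$, we have
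\begin{equation}
\label{wbounds}
\sqrt{\omega_i^2+b_0^2}-b_0\le w_i\le\omega_i\quad(g>0) \; ,\qquad\quad w_i\ge\omega_i\quad(g<0) \; .
\end{equation}

We can therefore introduce three probability averages,
\begin{equation}
\langle f\rangle_i=\int 2x_i^2w_i\,\rho\,f=-\int f\,x_i\partial_i\rho \; .
\end{equation}
They satisfy
\begin{equation}
\label{averages}
\langle w_i\rangle_i=4T_i \; ,\qquad
\langle\omega_i^2/w_i\rangle_i=4V_i \; ,\qquad
\langle b^j\rangle_i=\frac{g^j}{j+1}\int\rho^{j+1} \; .
\end{equation}
The moments of $b$ are the same for the three axes, so we omit their index and write $\bar b=\langle b\rangle$. We also set
\begin{equation}
a_i=\frac12\left(\frac{\omega_i^2}{w_i}-w_i\right) \; ,\qquad
s_i=\frac12\left(\frac{\omega_i^2}{w_i}+w_i\right)=\sqrt{\omega_i^2+a_i^2} \; .
\end{equation}
The left side of Eq. (\ref{test}) is $\langle\Phi(w_i)(a_i-b)\rangle_i$. For constant $\Phi$ we recover the virial theorem \cite{dalfovo},
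\begin{equation}
\label{virial}
\langle a_i\rangle_i=2(V_i-T_i)=\bar b \; ,\qquad\text{so that}\qquad T_x-T_y=V_x-V_y \; .
\end{equation}
For $g>0$, $a_i$ is a bounded, non-negative and decreasing function of $w_i$. Then Eq. (\ref{test}) gives
\begin{equation}
\label{order}
\langle\Psi(a_i)\,a_i\rangle_i\le\langle\Psi(a_i)\,b\rangle_i
\end{equation}
for every smooth non-decreasing function $\Psi$ on $[0,\infty)$.

\subsection{Response to shear deformations}

We now use the positivity of $\hat L$ on the shear deformations $y\,\partial_x\phi$ and $x\,\partial_y\phi$. This is a static form of the sum-rule method for the quadrupole and scissors modes \cite{stringari,zambelli}. Define
\begin{equation}
[f]=4\omega_x\omega_y\int x^2y^2\rho\,f \; ,\qquad
Q(f_1,f_2)=2\omega_x\omega_y\int xyf_1\phi\;\hat L(xyf_2\phi) \; ,
\end{equation}
and $Q(f)=Q(f,f)\ge0$. From here on, square brackets denote only this integral. We decompose the local frequencies as
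\begin{equation}
\hat w_x\equiv w_x/\omega_x=P+\epsilon K \; ,\qquad \hat w_y\equiv w_y/\omega_y=P-\epsilon K \; .
\end{equation}
Since $\hat L(xy\phi)=(w_x+w_y+2b)\,xy\phi$, Eq. (\ref{gsr}) gives
\begin{equation}
\label{QW}
Q(f_1,f_2)=\left[\tfrac14\nabla f_1\cdot\nabla f_2+Wf_1f_2\right] \; ,\qquad
W=\frac{w_x+w_y}{2}+b=P+\epsilon^2K+b \; .
\end{equation}

Let $\tau_i=4T_i/\omega_i$ and $q_i=4V_i/\omega_i$, and put
\begin{equation}
\tau=\frac{\tau_x+\tau_y}2 \; ,\quad q=\frac{q_x+q_y}2 \; ,\quad
S=\frac{q+\tau}2 \; ,\quad D=\frac{q-\tau}2=\frac{\bar b}{1-\epsilon^2} \; ,\quad u=q\tau=S^2-D^2 \; .
\end{equation}
By the definition of $\R$ and Eq. (\ref{virial}),
\begin{equation}
\label{split}
\tau_{x,y}=\tau\pm\epsilon(\R-\tau) \; ,\qquad q_{x,y}=q\pm\epsilon(\R-q) \; .
\end{equation}
For $i,j\in\{x,y\}$, Eq. (\ref{Lx}) implies $\hat L(xyw_i\phi)=\omega_i^2xy\phi+\partial_x\partial_y\phi$, and integrations by parts give
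\begin{equation}
[\hat w_x]=q_y \; ,\quad[\hat w_y]=q_x \; ,\quad
\int xyw_j\phi\,\partial_x\partial_y\phi=T_j \; ,\quad
\int xy\phi\,\partial_x\partial_y\phi=\tfrac12-\tfrac14[\hat w_x\hat w_y] \; .
\end{equation}
It follows that
\begin{equation}
Q(\hat w_x)=\frac{\omega_xq_y+\omega_y\tau_x}2 \; ,\quad
Q(\hat w_x,\hat w_y)=\frac{\omega_xq_x+\omega_y\tau_y}2 \; ,\quad
Q(\hat w_x,1)=\frac{\omega_x[1]+\omega_y(2-[\hat w_x\hat w_y])}2 \; ,
\end{equation}
and the same holds with $x$ and $y$ exchanged. Inserting Eq. (\ref{split}), we find $[P]=q$, $[K]=q-\R$ and
\begin{gather}
\label{gram}
Q(P)=S \; ,\qquad Q(P,K)=D \; ,\qquad Q(K)=S-\R \; ,\\
\label{gram1}
Q(P,1)=\tfrac12\left([1]+2-[\hat w_x\hat w_y]\right) \; ,\qquad
Q(K,1)=\tfrac12\left([1]-2+[\hat w_x\hat w_y]\right) \; .
\end{gather}
The function $F=K-(D/S)P$ therefore obeys
\begin{equation}
\label{QF}
Q(F,P)=0 \; ,\qquad 0\le Q(F)=\frac uS-\R \; .
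\end{equation}
Hence $\R\le2q\tau/(q+\tau)<2\min(q,\tau)$. By Eqs. (\ref{wbounds}) and (\ref{averages}), $\tau\le1$ for $g>0$ and $q\le1$ for $g<0$. Thus $\R<2$ in both cases.

For the lower bound take $f=P+K$. It is not identically zero, since $Q(f,1)=[1]$, and it satisfies $Q(f)=[f]=2q-\R$. We apply Eq. (\ref{gsr}) with $\chi=w_xx\phi$, $M=\omega_x^2/w_x$ and $f_1=f_2=yf/w_x$. This last function is not constant, so the gradient term is positive. Together with the Cauchy-Schwarz inequality this gives
\begin{equation}
2q-\R>\frac{\omega_x}2\left[\frac{f^2}{\hat w_x}\right]\ge\frac{\omega_x(2q-\R)^2}{2q_y} \; .
\end{equation}
Therefore $\omega_x(2q-\R)<2q_y$, which by Eq. (\ref{split}) reads $(1-\epsilon)\R>0$. This proves Eq. (\ref{attr}) and the lower bound in Eq. (\ref{main}).

\subsection{Optimality of the ideal gas}

Let $g>0$ and suppose, for a contradiction, that $\R\ge1$. We first show that this confines three parameters to a small region. We then show that positivity of $Q$ on the span of $P$, $K$ and $1$ fails throughout that region.

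\subsubsection{Fluctuations of the mean field}

Put $k=\langle b^2\rangle/\bar b^2$. Multiplying the GPE by $\phi$ and by $g\phi^3$ and integrating, we obtain
\begin{equation}
\mu=\frac12\sum_i\langle s_i\rangle_i+2\bar b \; ,\qquad
2\mu\bar b=3\langle b^2\rangle+\sum_i\left\langle b\left(s_i-\tfrac12a_i\right)\right\rangle_i \; .
\end{equation}
The sums run over all three axes, and we used $\frac34w_i+\frac14\omega_i^2/w_i=s_i-\frac12a_i$. Eliminating $\mu$ gives
\begin{equation}
3\langle b^2\rangle=4\bar b^2+\sum_i\left\{\tfrac12\langle a_ib\rangle_i-\langle(b-\bar b)s_i\rangle_i\right\} \; .
\end{equation}
Eq. (\ref{order}) and the Cauchy-Schwarz inequality imply $\langle a_i^2\rangle_i\le\langle a_ib\rangle_i\le\langle b^2\rangle$. Since $s_i$ increases with $a_i$, Eq. (\ref{order}) also implies $\langle(b-\bar b)s_i\rangle_i\ge C_i$, where $C_i=\langle(a_i-\bar b)s_i\rangle_i\ge0$ is the covariance of $a_i$ and $s_i$. Consequently
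\begin{equation}
\label{kbound}
k\le\frac83-\frac23\,\frac{C_x+C_y}{\bar b^2} \; .
\end{equation}

Now let $\theta_i=a_i/(s_i+\omega_i)$, so that $0\leq\theta_i<1$, $s_i-\omega_i=\theta_ia_i$ and $a_i=2\omega_i\theta_i/(1-\theta_i^2)$. With respect to the probability average $\langle a_i\,\cdot\,\rangle_i/\bar b$, the mean of $\theta_i$ is
\begin{equation}
e_i=\frac{\langle s_i\rangle_i-\omega_i}{\bar b}=1+\frac{4T_i-\omega_i}{\bar b} \; ,\qquad 0<e_i<1 \; .
\end{equation}
Jensen's inequality for the convex functions $\theta/(1-\theta^2)$ and $\theta^2/(1-\theta^2)$ yields
\begin{equation}
\label{jensen}
k\bar b\ge\frac{\langle a_i^2\rangle_i}{\bar b}\ge\frac{2\omega_ie_i}{1-e_i^2} \; ,\qquad
\frac{C_i}{\bar b}\ge\frac{2\omega_ie_i^2}{1-e_i^2}-\bar b\,e_i \; .
\end{equation}
Define the numbers
\begin{equation}
n=S-1>0 \; ,\qquad e=\frac nD=\frac{\omega_ye_x+\omega_xe_y}2 \; ,\qquad p=\frac{u-S}n \; .
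\end{equation}
From $u=S^2-D^2$ we get
\begin{equation}
\label{Du}
D=\frac{(1-p)\,e}{1-e^2} \; ,\qquad u=1+(1+p)n=1+\frac{(1-p^2)\,e^2}{1-e^2} \; .
\end{equation}
In particular $p<1$. The assumption $\R\ge1$ has two consequences. By Eq. (\ref{QF}), $p\ge0$. Moreover $e_x\ge e_y$, and hence $e\le\bar e\le e_x$ with $\bar e=(e_x+e_y)/2$. Using $e_x\ge e_y$ and $\omega_x>\omega_y$, then convexity, and finally $\bar b\le D$, we find
\begin{equation}
\frac{C_x+C_y}{\bar b^2}\ge2\bar e\left(\frac{2\bar e}{(1-\bar e^2)\,\bar b}-1\right)\ge2e\,\frac{1+p}{1-p} \; .
\end{equation}
We insert this in Eq. (\ref{kbound}), and bound $k$ from below by Eq. (\ref{jensen}) with $i=x$ and $e_x\geq e$. The result is
\begin{equation}
\label{kk}
\frac2{(1-\epsilon)(1-p)}\le k\le\frac83-\frac{4e}3\,\frac{1+p}{1-p} \; .
\end{equation}
Comparing the two ends gives the announced region,
\begin{equation}
\label{region}
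\frac{3\epsilon}{1-\epsilon}+4p+2e(1+p)\le1 \; .
\end{equation}
Thus $\epsilon\le\frac14$, $p\le\frac14$, $e\le\frac12$ and $u\le\frac43$. Also $k\le\frac83(1-\frac e2)\le\frac83(1-e^2)$, so that
\begin{equation}
\label{kD}
k\bar b\le kD\le\tfrac83(1-p)\,e \; ,\qquad k\bar b^2\le\tfrac83(1-p)\,n \; .
\end{equation}

The higher moments of $b$ are controlled by log-concavity. By Sec. \ref{sec:bec} and Eq. (\ref{averages}), the sequence $(j+1)^4\langle b^j\rangle$ is log-concave. The ratios of its consecutive terms therefore decrease, and their limit is $b_0$. The ratio of the terms $j=2$ and $j=1$ is $\frac{81}{16}k\bar b$, and so
\begin{equation}
\label{b0}
b_0\le\tfrac{81}{16}\,k\bar b\le\tfrac{27}2(1-p)\,e \; ,\qquad
\langle b^3\rangle\le\left(\tfrac98\right)^4k\bar b\,\langle b^2\rangle \; .
\end{equation}
An integration by parts in $y$ gives $[b^2\hat w_y]=\frac13\langle b^2\omega_x/w_x\rangle_x$, and likewise with $x$ and $y$ exchanged. Here $\omega_i/w_i=(s_i+a_i)/\omega_i\le1+2a_i/\omega_i$. Furthermore, Eq. (\ref{order}) with $\Psi(a)=a^2$ and H\"older's inequality give $\langle a_i^3\rangle_i\le\langle b^3\rangle$, whence $\langle b^2a_i\rangle_i\le\langle b^3\rangle$. With Eqs. (\ref{kD}) and (\ref{b0}) we conclude that
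\begin{equation}
\label{B}
\tfrac14[b^2P]\le\frac{k\bar b^2}{12}\left(1+2\left(\tfrac98\right)^4kD\right)\le n(1-p)\left(\tfrac29+1.9\,e\right) \; .
\end{equation}

\subsubsection{A third deformation}

We now add the constant function, which corresponds to the deformation $xy\phi$. Let
\begin{equation}
\sigma=\sqrt{\tau/q}<1 \; ,\quad Z=\sigma-P \; ,\quad\zeta=[Z^2] \; ,\quad\eta=\epsilon^2[K^2] \; ,\quad
Y=\sqrt u-1+\frac{\zeta-\eta}2 \; .
\end{equation}
Since $[P]=q$ and $\sigma q=\tau/\sigma=\sqrt u$, we have
\begin{equation}
[1]=\frac{q+[Z]}\sigma \; ,\qquad[PZ]=\sigma[Z]-\zeta \; ,\qquad
[\hat w_x\hat w_y]=\sqrt u-\sigma[Z]+\zeta-\eta \; .
\end{equation}
Substitution in Eqs. (\ref{gram}) and (\ref{gram1}) gives
\begin{equation}
\label{FZ}
Q(F,Z)=\sigma Q(F,1)=\frac{\sqrt u}S\,Y \; ,\qquad X\equiv Q(P,Z)=\frac Sq[Z]-\sigma Y \; .
\end{equation}
By Eq. (\ref{QW}), $Q(Z)=\sigma Q(1,Z)-X=\sigma[WZ]-X$. We expand $W$ and eliminate $[Z]$ in favor of $X$. For $Z_\perp=Z-(X/S)P$ this gives the identity
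\begin{equation}
\label{Zperp}
Q(Z_\perp)=\frac{\sigma\tau}S\,Y-\frac{DX+X^2}S+\sigma\left([bZ]-\zeta\right)+\sigma\epsilon^2[KZ] \; .
\end{equation}

We bound the last three terms. The first of them is at most $D^2/(4S)\le n/4$, because $D^2/S=S-u/S\le n$. The last is at most $\epsilon(\eta+\zeta)/2$. For the remaining one we write $\sigma bZ=bPZ+bZ^2$. Where $Z\le0$ we have $bPZ\le0$. Where $Z>0$ we have $P<\sigma$, and so $bPZ\le\frac14b^2P+\sigma Z^2$. Hence $\sigma([bZ]-\zeta)\le\frac14[b^2P]+b_0\zeta$.

Finally, Eq. (\ref{QF}) gives $Q(F)\le np/S$ and $Q(F,Z_\perp)=Q(F,Z)$. The Cauchy-Schwarz inequality $Q(F,Z_\perp)^2\le Q(F)Q(Z_\perp)$, together with $u\ge S$, then yields
\begin{equation}
\label{master}
Y^2\le np\left\{\frac{\sigma\tau}S\,Y+\frac n4+\frac{[b^2P]}4+\frac{\epsilon\eta}2+\left(b_0+\frac\epsilon2\right)\zeta\right\} \; .
\end{equation}

\subsubsection{The contradiction}

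We first bound $\eta$. By Eq. (\ref{wbounds}) and convexity in $\omega_i$, $W\ge(1+b_0^2)^{1/2}-b_0\ge1/(1+2b_0)$. Since $[WK^2]\le Q(K)\le n$, Eq. (\ref{b0}) gives $\eta\le n\epsilon^2(1+27e)$. With $r=1-4p-2e$, Eq. (\ref{region}) implies $\epsilon\le r/(3+r)\le(1+3r)/16$. Therefore
\begin{equation}
\label{eta}
\frac\eta n\le\frac{\left(9-27p-\frac{27}2e\right)^2(1+27e)}{1296}\le\frac{(19-54p)^3}{27\cdot1296}
\le\frac{(1-2.8\,p)^3}5\le\frac{1-3.8\,p}5 \; .
\end{equation}
The second step is the inequality of arithmetic and geometric means, and the last uses convexity on $0\le p\le\frac14$. From Eq. (\ref{Du}) and $u\le\frac43$ we also have $\sqrt u-1\ge0.464\,(1+p)n$. We can thus write
\begin{equation}
\label{Y1}
Y=nY_1+\frac\zeta2 \; ,\qquad Y_1\ge0.36+0.8\,p \; .
\end{equation}
In particular $Y>0$, and the factor $\sigma\tau/S<1$ may be dropped from Eq. (\ref{master}).

Next, Eq. (\ref{region}) gives
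\begin{equation}
\label{pe}
p(1-p)\,e\le\frac{p(1-p)(1-4p)}{2(1+p)}<\frac2{75} \; .
\end{equation}
Indeed, for $p\le\frac1{20}$ the middle expression is at most $\frac1{40}$. For $p\ge\frac1{20}$ it is at most $1/37.8$, because $p(1-p)(1-4p)\le\frac1{18}$. The latter is the inequality of the means for $\frac92p$, $\frac12(1-p)$ and $1-4p$, whose sum is $\frac32$.

We now divide Eq. (\ref{master}) by $n^2$, discard the term in $\zeta^2$ on the left, and insert Eqs. (\ref{b0}), (\ref{B}) and (\ref{pe}). Using $\epsilon\le\frac14$, $\eta\le n/5$ and $\frac14+\frac29+\frac1{40}<\frac12$, we arrive at
\begin{equation}
Y_1(Y_1-p)+Y_1\frac\zeta n\le\frac p2-\frac29p^2+0.051+\left(0.36+\frac58p\right)\frac\zeta n \; .
\end{equation}
By Eq. (\ref{Y1}) the coefficient of $\zeta$ on the left is at least the one on the right, and $Y_1(Y_1-p)\ge0.1296+0.216\,p-0.16\,p^2$. It follows that
\begin{equation}
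0.0786\le0.284\,p\le0.071 \; ,
\end{equation}
which is false. Hence $\R<1$, and Eq. (\ref{main}) is proved.

\subsection{Strongly repulsive bosons}

The logarithm in the kinetic energy of a large condensate is well known \cite{dps,lps}, and it was established rigorously for isotropic traps in Ref. \cite{gallo}. Here we need each $T_i$ separately in an anisotropic trap, and we give a short derivation.

We use the coordinates $\tilde x_i=\omega_ix_i/\sqrt{2\mu_{TF}}$ for all derivatives and integrals, and set $\nu=b/\mu_{TF}$, $A=1-\sum_i\tilde x_i^2$ and $A_\pm=\max(\pm A,0)$. The normalization becomes $\int\nu=\int A_+=8\pi/15$, and
\begin{equation}
\label{TJ}
T_i=\frac{15\,\omega_i^2}{32\pi\mu_{TF}}\,J_i \; ,\qquad J_i=\int(\partial_i\sqrt\nu)^2 \; .
\end{equation}
Up to a positive factor and an additive constant, the energy (\ref{energy}) equals
\begin{equation}
\sum_i\omega_i^2J_i+2\mu_{TF}^2\int\left\{(\nu-A_+)^2+2\nu A_-\right\} \; .
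\end{equation}
Let $\delta=(\bar\omega/\mu_{TF})^{2/3}$ and $\Lambda=\ln(1/\delta)$. Consider the trial density $A_+\min(1,A/\delta)$, normalized by a factor $1+{\cal O}(\delta^2)$. It has $J_i=\int_{A>\delta}\tilde x_i^2/A+{\cal O}(1)=\frac{2\pi}3\Lambda+{\cal O}(1)$, and its squared $L^2$ distance from $A_+$ is ${\cal O}(\delta^3)$. The minimizer therefore satisfies
\begin{equation}
\label{upper}
\sum_i\omega_i^2J_i\le\frac{2\pi}3\Lambda\sum_i\omega_i^2+{\cal O}(1) \; ,\qquad
\int(\nu-A_+)^2={\cal O}(\delta^3\Lambda) \; .
\end{equation}

Conversely, $\int(\partial_i\sqrt\nu-f\sqrt\nu)^2\ge0$ gives $J_i\ge-\int\nu\,(\partial_if+f^2)$ for any smooth $f$ of compact support. We choose $f=-\tilde x_i\Theta(A/\delta)/A$, where $\Theta$ rises smoothly from $0$ to $1$ between the arguments $1$ and $2$. The function $\partial_if+f^2$ is ${\cal O}(A^{-2})$ and vanishes for $A<\delta$, so its $L^2$ norm is ${\cal O}(\delta^{-3/2})$. By Eq. (\ref{upper}), replacing $\nu$ with $A_+$ produces an error ${\cal O}(\sqrt\Lambda)$. Hence
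\begin{equation}
J_i\ge\int\frac{\tilde x_i^2(2\Theta-\Theta^2)}A-{\cal O}(\sqrt\Lambda)=\frac{2\pi}3\Lambda-{\cal O}(\sqrt\Lambda) \; .
\end{equation}
These three lower bounds and the upper bound on their weighted sum force $J_i=\frac{2\pi}3\Lambda+{\cal O}(\sqrt\Lambda)$ for each axis. Eq. (\ref{TJ}) then gives Eq. (\ref{tf}).

Since $\mu_{TF}\propto(Na_s)^{2/5}$, the phase $N\xi$ scales as $N^{3/5}a_s^{-2/5}\ln(Na_s/\ell_H)$. As an example, take $N=10^7$ atoms of $^{87}$Rb with $\omega_x=\omega_z=2\pi\times150$ Hz and $\omega_y=2\pi\times50$ Hz, and a wave with $h_0=10^{-20}$ and $\omega_g=2\pi\times100$ Hz. The maximum (\ref{max}) is $2.5\times10^{-14}$. A scattering length of $100$ Bohr radii gives $\mu_{TF}\simeq110\,\hbar\bar\omega$, for which the leading term of Eq. (\ref{tf}) is $\R\simeq0.07$.

\subsection{The many-body ground state}

The result extends to the exact ground state in the dilute limit. Let the $N$ bosons interact through a smooth, non-negative potential of finite range that depends only on their proper distance. For constant $h$, passing to proper coordinates turns the Hamiltonian into the flat one with squared trap frequencies $(1+h)\omega_x^2$, $(1-h)\omega_y^2$ and $\omega_z^2$. By the Hellmann-Feynman theorem, the ground-state expectation value of $\partial\hat H/\partial h$ at $h=0$ is $N(V_x-V_y)$, where $V_i$ is now the exact trap energy per atom. Thus Eq. (\ref{xi}) holds for every $N$, with $V_x-V_y$ in place of $T_x-T_y$.

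Let $N\to\infty$, with the potential rescaled so that $Na_s$ stays fixed. The energy per atom then converges to the minimum of Eq. (\ref{energy}) (Theorem 1.1 of Ref. \cite{lsy}). These energies are concave in $\omega_i^2$, and their limit is differentiable because its minimizer is unique. The derivatives $V_i/\omega_i^2$ therefore converge as well. By Eq. (\ref{virial}) the many-body ratio tends to $\R$. For each trap and each $Na_s>0$, Eq. (\ref{main}) thus holds for the exact ground state at all sufficiently large $N$.

\section{Conclusions}

We have studied how contact interactions affect the first-order phase that a GW imprints on a harmonically trapped condensate in its ground state. Repulsion always reduces the phase and never reverses its sign, Eq. (\ref{main}). The optimum over $a_s\ge0$ is the ideal-gas value (\ref{max}), and for strong repulsion the loss is given by Eq. (\ref{tf}). For attractive metastable condensates we have proved only the weaker bound (\ref{attr}). Whether its constant can be lowered to one remains open.

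These bounds concern a stationary condensate with contact interactions, in a trap that is fixed in TT coordinates. They do not restrict resonantly moving condensates, or traps that respond to the wave \cite{schutzhold,grafe}. Nor do they cover anisotropic interactions. For instance, in the Thomas-Fermi approximation a dipolar condensate in an isotropic trap is elongated along the dipoles, with an aspect ratio independent of $N$ \cite{eberlein}. For dipoles along $x$ this gives $N(V_x-V_y)\propto N^{7/5}$, which suggests that dipolar gases deserve a separate study.

For a scheme that reads out this phase, such as the NOON-state interferometer of Ref. \cite{schutzhold}, the practical consequence is that a positive scattering length should be tuned to zero, and that no value of $a_s$ can double the resulting signal.

\end{document}
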